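\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\H}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Aff}{\mathbb A}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Higher Chow rings and Weierstrass points]{The integral higher Chow rings of the stacks of hyperelliptic Weierstrass points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all integral higher Chow groups of the stacks $\H^w_{g,n}$ of hyperelliptic curves with $n$ marked Weierstrass points, for every $g\geq2$ and $1\le n\le 2g+2$, over any field of characteristic zero or greater than $2g+1$. Over an algebraically closed field we also find the ring structure with $\F_p$-coefficients, and the integral ring structure modulo divisible classes. The Chow rings computed by Edidin and Hu form the part of simplicial degree zero.
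\end{abstract}

\maketitle

\section{Introduction}

This paper computes the motivic cohomology of the stacks $\H^w_{g,n}$ of smooth hyperelliptic curves of genus $g$ with $n$ distinct Weierstrass sections. Edidin and Hu \cite{EH} computed their Chow rings, with a view to stratifying stacks of stable curves. The localization sequences of a stratification also involve the higher Chow groups of the strata, as in Larson's work on $\overline\M_2$ \cite{Lar}. We find all of these groups. They are much richer than the Chow ring: already the first one has $p$-torsion for every prime $p$ with $2p\le 2g+2-n$.

The stacks in question form a tower of finite \'etale covers
\[
\H^w_{g,2g+2}\to\dots\to\H^w_{g,2}\to\H^w_{g,1}\to\H_g,
\]
and $\H^w_{g,n}$ is a $\mu_2$-gerbe over $[\M_{0,2g+2}/S_{2g+2-n}]$. Placing one marked point at infinity describes each of them by a space of separable polynomials, on which a torus acts when $n\le2$.

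Work since \cite{EH} has given Chow rings of related stacks, such as pointed hyperelliptic curves \cite{Lan} and hyperelliptic Prym pairs \cite{CL}. First higher Chow groups have been computed for some stacks of curves of genus one and two \cite{Lar,Bis,New}. Horel \cite{Hor} proved that the space of separable polynomials has a mixed Tate motive and satisfies homological stability. In topology, the cohomology of braid groups is due to Fuks, Cohen and Vainshtein \cite{Fuk,Coh,Vai}, and Cohen's theorem is an input to our proof. The closest earlier result is that of Rossi \cite{Ros}, who computed the mod $p$ homology groups of $[\M_{0,m+1}/S_m]$. Lemma \ref{lem.free} is a motivic form of his computation for $m\equiv0,1\pmod p$.

\subsection{Statement of results}\hspace*{\fill}

\noindent{\bf Conventions and notation.}
Fix $g\ge2$ and $1\le n\le2g+2$, and put $m=2g+2-n$. The field $k$ has characteristic zero or greater than $2g+1$, and $p$ is a prime invertible in $k$. For a smooth quotient stack $X$ let
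\[
A(X;\Lambda)=\bigoplus_{i,j}A^i(X,j;\Lambda)=\bigoplus_{i,j}H^{2i-j}(X,\Lambda(i))
\]
be the higher Chow ring \cite{Blo,EG}. We omit $\Lambda=\Z$. A class of \emph{bidegree} $(i,j)$ has \emph{codimension} $i$ and \emph{degree} $2i-j$. A unit $f$ gives a class $\{f\}$ of bidegree $(1,1)$. The integral Bockstein is $\tilde\beta$, and $\beta$ is its reduction modulo $p$.

Put $R=A(\Spec k)$ and $K=A(\Spec k;\F_p)$. If $k$ is algebraically closed, then the part $R_+$ of positive codimension is divisible, and $K=\F_p[\tau]$ with $\tau$ of bidegree $(1,2)$.

We set $\mu_0=\G_m$ and write $\psi$ for the class of the standard character of $\mu_d$. The ring $A(B\mu_d;\F_p)$ is $K$ if $p\nmid d$, and $K[\psi]$ if $d=0$. Otherwise it is free over $K[\psi]$ on $1$ and the class $u_d$ of bidegree $(1,1)$ coming from $B\mu_p$ \cite[Theorem 6.10]{V1}. This class restricts to $\{t\}$ on $\G_m/\mu_d\cong\G_m$, and we fix the sign of $\beta$ by $\beta u_d=(d/p)\psi$. Over an algebraically closed field $u_d^2=0$ for odd $p$, and $u_d^2=(d/2)\tau\psi$ for $p=2$.

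\medskip
For comparison, here is the theorem that we extend.

\begin{thm}[Edidin--Hu \cite{EH}]\label{thm.EH}
Let $k$ be algebraically closed. Then $A^*(\H^w_{g,n})=\Z[\psi]/(d\psi)$, where $d$ is $4g(2g+1)$, $4g$ or $2$ according as $n=1$, $n=2$ or $n\ge3$.
\end{thm}

The new torsion is governed by the following tensor product of an exterior algebra and a divided power algebra over $\F_p$:
\[
W=W(p)=\Ext[a_1,a_2,\dots]\otimes\Gamma[b_1,b_2,\dots],\qquad
\beta a_r=0,\quad \beta\gamma_s(b_r)=a_r\gamma_{s-1}(b_r).
\]
Here $a_r$ and $b_r$ have \emph{weight} $p^r$ and bidegrees $(p^r,1)$ and $(p^r,2)$. The part $W_\nu$ of weight $\nu$ vanishes unless $p\mid\nu$, and it is $\beta$-acyclic for $\nu>0$.

For $n\ge3$, write a point of $\M_{0,n+r}$ as $(s_1,\dots,s_{n-1},\infty,t_1,\dots,t_r)$ with $s_1=0$ and $s_2=1$. Given $r_1,\dots,r_{n-1}\ge0$ and $\varepsilon\in\{0,1\}$, define a form of \emph{length} $|\Omega|=\sum r_i+2\varepsilon$ by
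\[
\Omega=\sum\ \bigwedge_{i=1}^{n-1}\bigwedge_{j=1}^{r_i}d\log(t_{i,j}-t_{i,j-1})\wedge \bigl(d\log(t''-t')\bigr)^{\varepsilon},\qquad t_{i,0}=s_i.
\]
The sum is over all ways of choosing the $|\Omega|$ variables as distinct members of $t_1,\dots,t_r$. Let $E_{n,r}$ be the module spanned by these forms over $H^*(\M_{0,n};\Z)$, viewed as Arnold's ring of logarithmic forms \cite{Arn}. An $i$-form has bidegree $(i,i)$. We will see that $E_{n,r}$ is a ring, and that the $\Omega$ of length at most $r$ are a basis of this module. Finally, let $\omega_i$ be a symbol of bidegree $(i,i)$, and put
\begin{align*}
F_{1,r}(\Lambda)&=A(B\mu_{2r(r-1)};\Lambda),\\
F_{2,r}(\Lambda)&=A(B\mu_{2r};\Lambda)\oplus\bigoplus_{i=1}^{r-1}A(B\mu_2;\Lambda)\,\omega_i,\\
F_{n,r}(\Lambda)&=A(B\mu_2;\Lambda)\otimes E_{n,r}\qquad(n\ge3).
\end{align*}

\begin{thm}\label{thm.groups}
Over any field $k$ as above, there is an isomorphism of bigraded $R[\psi]$-modules
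\[
A(\H^w_{g,n})\cong F_{n,m}(\Z)\ \oplus\ \bigoplus_p\ \bigoplus_{0<2\nu\le m}\beta W(p)_\nu\otimes F_{n,m-2\nu}(\F_p).
\]
\end{thm}

The part with $j=0$ is Theorem \ref{thm.EH}. The part with $j=1$ reads as follows.

\begin{cor}
If $k$ is algebraically closed and $n\le2g$, then
\[
A^*(\H^w_{g,n},1)\cong k^*\oplus\bigl(\Z[\psi]/(2\psi)\bigr)^{\oplus\binom n2}\oplus\bigoplus_{p}\ \bigoplus_{r\geq1,\ 2p^r\le m}A^{*}(\H^w_{g,n})/p .
\]
The first two summands are generated in codimension $1$, and the summand indexed by $(p,r)$ is generated in codimension $p^r$.
\end{cor}

The next four theorems describe the product. In them $k$ is algebraically closed.

\begin{thm}\label{thm.one}
Let $d=4g(2g+1)$. For every $p$, as a ring with Bockstein,
\[
A(\H^w_{g,1};\F_p)=\frac{A(B\mu_d;\F_p)\otimes W}{\bigl(W_\nu\ (\nu>g),\quad u_d\alpha-4\psi\, b_1\,\partial\alpha/\partial a_1\ \ (\alpha\in W_g)\bigr)}.
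\]
\end{thm}

For two points let $W^+=\Ext[a_0]\otimes\Gamma[b_0]\otimes W$, where $a_0$ and $b_0$ have weight $1$ and bidegrees $(1,1)$ and $(2,2)$. With $e$ of bidegree $(1,1)$, put
\[
\Y_m=\frac{\F_p[\tau]\otimes\Ext[e]\otimes W^+}{\bigl(W^+_\nu\ (2\nu>m),\quad ev-2b_0\,\partial v/\partial a_0\ \ (v\in W^+_\nu,\ 2\nu=m)\bigr)}.
\]
The Bockstein kills $e$, $a_0$ and all $\gamma_s(b_0)$. Let $\Delta$ be the odd derivation which kills $\tau$, $a_0$ and $W$, and satisfies
\begin{equation}\label{eq.Delta}
\Delta e=m,\qquad \Delta\gamma_s(b_0)=\sum_{r\ge0}\tau^{p^r-1}a_r\,\gamma_{s-p^r}(b_0).
\end{equation}

\begin{thm}\label{thm.two}
The ring $A(\H^w_{g,2};\F_p)$ is as follows, where $\Y=\Y_{2g}$.
\begin{itemize}
\item If $p\nmid 2g$, it is the subring $\ker\Delta$ of $\Y$.
\item If $p=2$, it is $\Y[\psi]$ with product $v*v'=vv'+\tau\psi\,\Delta v\,\Delta v'$ and Bockstein $\beta+\psi\Delta$.
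\item If $p$ is odd and divides $g$, it is the direct sum of the subring
\[
\frac{A(B\mu_{d'};\F_p)\otimes W}{\bigl(W_\nu\ (\nu>g),\quad u_{d'}\alpha+4\psi\, b_1\,\partial\alpha/\partial a_1\ \ (\alpha\in W_g)\bigr)},\qquad d'=4g(2g-1),
\]
and an ideal $\Delta\Y$ whose product is that of $\Y$. The subring acts on the ideal through the map to $\Y$ given by $\psi\mapsto0$ and $u_{d'}\mapsto a_0-e$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm.three}
For $3\le n\le2g+2$ and every $p$,
\[
A(\H^w_{g,n};\F_p)=\frac{A(B\mu_2;\F_p)\otimes W\otimes E_{n,m}}{\bigl(W_\nu\otimes\Omega\ \ (2\nu+|\Omega|>m)\bigr)},
\]
and the Bockstein kills $E_{n,m}$.
\end{thm}

The isomorphism of Theorem \ref{thm.groups} is explicit, so these rings give the integral product through the following statement. Let $\dd$ be the divisible ideal generated by $R_+$. With $d$ as in Theorem \ref{thm.EH}, write Theorem \ref{thm.groups} as $A(\H^w_{g,n})=A(B\mu_d)\oplus N$.

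\begin{thm}\label{thm.integral}
The summand $A(B\mu_d)$ is a subring. Let $\rho$ be the reduction map to $\prod_pA(\H^w_{g,n};\F_p)$.
\begin{itemize}
\item If $n=1$, then $N$ is an ideal and $\rho$ is injective on it.
\item If $n=2$, then $N+\dd$ is an ideal and $\rho$ is injective on $(N+\dd)/\dd$.
\item If $n\ge3$, then $\rho$ is injective on $A(\H^w_{g,n})/\dd$.
\end{itemize}
\end{thm}

Thus the integral product is determined completely for $n=1$, and modulo $\dd$ for $n\ge2$. We do not describe the product over fields which are not algebraically closed.

\begin{remark}
In characteristic $\ell$ with $2<\ell\le2g+1$, the same proofs give all of these results after inverting $\ell$. Some restriction is needed even in Theorem \ref{thm.EH}. For $g=2$, $n=1$ and $\ell=5$, the polynomials $x^5+c$ are inseparable. In the presentation \eqref{eq.pres} their locus has class $2\cdot4\cdot6\cdot8\,\psi^4$, so $8\psi^4=0$.
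\end{remark}

\section{Description of the stacks as quotients by tori}

\subsection{Spaces of polynomials}
Let $C_r\subset\Aff^r$ be the space of separable monic polynomials of degree $r$, and let $Y_r\subset C_r$ be defined by $f(0)\ne0$. For $n\ge3$ put $B=\M_{0,n}$, and for $n=2$ put $B=\Spec k$ and $s_1=0$. Let $X_{n,r}\subset B\times C_r$ be defined by $\prod_i f(s_i)\neq0$. In particular $X_{2,r}=Y_r$.

The torus $T=\G_m$ acts on $C_r$ and $Y_r$ by scaling roots. Let $l$ be the class of its standard character. For a $T$-variety $Z$, let $Z_{(d)}$ be the quotient stack for the $d$-th power of the action.

Normalize the leading coefficient in the presentations of \cite[Sections 3 and 4]{EH}. A curve with a Weierstrass point at infinity then has an equation $y^2=f(x)$ with $f\in C_{2g+1}$, and the isomorphisms are $(x,y)\mapsto(t^2x+b,t^{2g+1}y)$. A second point removes $b$, and a third forces $t^2=1$. This gives an affine bundle and two isomorphisms
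\begin{equation}\label{eq.pres}
(C_{2g+1})_{(2)}\to\H^w_{g,1},\qquad (Y_{2g})_{(2)}\cong\H^w_{g,2},\qquad X_{n,m}\times B\mu_2\cong\H^w_{g,n}\quad(n\ge3).
\end{equation}
Since $x^g/y$ is a local parameter at infinity, the character $t$ gives the $\psi$-class there. The map $Z_{(2)}\to Z_{(1)}$ pulls $l$ back to $2\psi$, and it induces an isomorphism on higher Chow rings when $2$ is inverted. The units $\disc f$ and $f(0)$ define maps $(C_r)_{(d)}\to B\mu_{dr(r-1)}$ and $(Y_r)_{(d)}\to B\mu_{dr}$.

\subsection{Torsors}
A $\G_m$-torsor $\pi\colon Z\to X$ with Chern class $c$ has an exact sequence
\[
A(X;\Lambda)\xrightarrow{c}A(X;\Lambda)\xrightarrow{\pi^*}A(Z;\Lambda)\xrightarrow{\delta}A(X;\Lambda)\xrightarrow{c}A(X;\Lambda),
\]
where $\delta$ is $A(X;\Lambda)$-linear of bidegree $(-1,-1)$. Put $\Delta=\pi^*\delta$. By base change, the action map pulls $v$ back to $v+\{t\}\Delta v$. So $\Delta$ commutes with equivariant pullbacks and transfers, and it sends the class of a homogeneous unit to its degree of homogeneity. It is an odd derivation whenever $\{-1\}=0$, since $\{t\}^2=\{-1\}\{t\}$.

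\begin{lem}\label{lem.torsor}
Suppose that $A(Z;\Lambda)$ has a homogeneous basis over $A(\Spec k;\Lambda)$ of the form $\pi^*e_i$, $f_j$, $\Delta f_j$. Then $A(X;\Lambda)$ has the basis $c^se_i$ $(s\ge0)$, $\delta f_j$.
\end{lem}
\begin{proof}
By exactness, $\ker c$ is free on the $\delta f_j$, and $A(X;\Lambda)/c$ is free on the $e_i$ and $\delta f_j$. Hence the proposed basis spans. Applying $\pi^*$ to a linear relation shows that it involves only the $c^se_i$ with $s>0$. Dividing it by $c$ gives an element of $\ker c$, and so a relation of lower degree in $c$. Independence follows by induction.
\end{proof}

\begin{lem}\label{lem.gerbe}
Let $k$ be algebraically closed and let $Z$ be a smooth $T$-variety. Then
\[
A_{\mu_p}(Z;\F_p)=A_T(Z;\F_p)\oplus u_pA_T(Z;\F_p),\qquad A(Z_{(p)};\F_p)\cong A(Z;\F_p)[l].
\]
Under the second isomorphism the Bockstein is $\beta-l\Delta$. The product is the usual one for odd $p$, and it is $vv'+\tau l\,\Delta v\,\Delta v'$ for $p=2$.
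\end{lem}
\begin{proof}
The torsor $[Z/\mu_p]\to[Z/T]$ has Chern class $pl=0$, and $\delta(u_pv)=v$. This gives the first statement. For the $p$-th power action the torsor is $Z\times B\mu_p\to Z_{(p)}$. It is a base change of both $Z\to Z_{(1)}$ and $B\mu_p\to BT$, so its derivation is $\Delta+\partial/\partial u_p$. The ring $A(Z_{(p)};\F_p)$ is the kernel of this derivation, which consists of the $v-u_p\Delta v$ with $v\in A(Z;\F_p)[l]$. The formulas follow.
\end{proof}

\subsection{The transfer product}
We use the analogue of the transfer product for symmetric groups \cite{GSS}. A class on $C_r$ or $X_{n,r}$ has \emph{size} $r$. Let $C_{r,r'}\subset C_r\times C_{r'}$ be the space of coprime pairs. Define $v\odot v'$ to be the transfer of $v\times v'$ along the finite \'etale multiplication map $C_{r,r'}\to C_{r+r'}$. The same definition applies equivariantly, and to the $X_{n,r}$ over $B$. The product $\odot$ is associative and graded commutative. The unit classes $1_r$ span a divided power algebra $\Gamma$.

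For $v$ of size $r$, write $\hat v=v\odot1_{m-r}$ for its extension to a given size $m$; this is zero if $r>m$. Base change and the projection formula give two rules.
\begin{itemize}
\item[(M1)] When one root is marked, $v\odot v'$ pulls back to a sum of two terms, according to which factor contains that root.
\item[(M2)] The product $\hat v\,\hat v'$ is $\widehat{v\odot v'}$ plus \emph{overlap terms} $\hat y$. Here $y$ is the transfer of the product of $v$ and $v'$ from a space of pairs with a given positive number of common roots. It has smaller size than $v\odot v'$.
\end{itemize}

Put $[t,t']=\{t'-t\}$. Modulo $\{-1\}$ these classes satisfy Arnold's relations
\[
[t,t']=[t',t],\qquad [t,t']^2=0,\qquad [t,t'][t,t'']=[t,t'][t',t'']+[t'',t'][t,t''].
\]
A rooted tree defines a monomial with one factor $[\text{parent},\text{vertex}]$ for each vertex other than the root, taken in a fixed order of the vertices. Repeated use of the last relation gives a third rule.
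\begin{itemize}
\item[(T)] The monomial of a rooted tree is the sum of the monomials of the paths given by the linear orders which refine the tree.
\end{itemize}
With $\operatorname{tr}$ the transfer from ordered roots, we define classes of size $r$ by
\[
\theta_r=\operatorname{tr}\bigl([t_1,t_2]\cdots[t_{r-1},t_r]\bigr),\qquad z_r(s)=\operatorname{tr}\bigl([s,t_1][t_1,t_2]\cdots[t_{r-1},t_r]\bigr).
\]
Put $a=\theta_2$, $z_r=z_r(0)$ and $e=z_1$. Then $\hat a=\{\pm\disc f\}$ and $\hat e=\{\pm f(0)\}$.

\section{The higher Chow ring of $C_m$}

In this section and the next two, $m$ is arbitrary. Put $\Lambda_0=\Z[1/(2g+1)!]$. The following resolution iterates the squaring maps used in \cite{EF}.

\begin{lem}\label{lem.bar}
Let $\Lambda=\F_p$, or let $\Lambda=\Lambda_0$ and $m\le 2g+1$. There is a first quadrant spectral sequence of $A(\Spec k;\Lambda)$-modules, compatible with extension of $k$,
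\[
E^2=\bigoplus_{s}\bigoplus_{2\nu\le m}\Tor_s^{\Gamma[y]}(\Lambda,\Lambda)_\nu\otimes A(\Spec k;\Lambda)\ \Longrightarrow\ A(C_m;\Lambda).
\]
Here $y$ has weight $1$, and the Tor group indexed by $s,\nu$ lies in $E^2_{s,0}$ and has bidegree $(\nu,s)$.
\end{lem}
\begin{proof}
Let $B_s$ parametrize tuples of monic polynomials $(h_1,\dots,h_s,h)$ such that $\deg h_i>0$ and $f=(h_1\cdots h_s)^2h$ has degree $m$. It is a disjoint union of affine spaces, finite over $B_0=\Aff^m$. For $i<s$ let $d_i\colon B_s\to B_{s-1}$ multiply $h_i$ and $h_{i+1}$, and let $d_s$ replace $(h_s,h)$ by $h_s^2h$. With the maps $\sum(-1)^id_{i*}$, Bloch's cycle complexes of the $B_s$ form a double complex.

We claim that restriction to $C_m\subset B_0$ is a quasi-isomorphism on the total complex. By localization \cite{Blo} and noetherian induction, it suffices to show that the total complex of the fibers over any point $f\notin C_m$ is acyclic. The geometric points of the fiber of $B_s$ are the strict chains $1\ne q_1\mid\dots\mid q_s$ with $q_s^2\mid f$, and $d_i$ omits $q_i$. There is a largest $q\neq1$ with $q^2\mid f$, and it is Galois invariant. The chains which do not end in $q$ give a subcomplex. Omitting $q$ maps the other chains bijectively onto these.

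The resulting residue field extensions are purely inseparable. They are trivial in characteristic zero or greater than $m$, and otherwise their degrees are invertible in $\Lambda$. So the total complex of the fibers is the cone of a quasi-isomorphism, which proves the claim.

Filter by $s$. The $E^1$ term is free on the fundamental classes of the components of the $B_s$, and such a class has codimension $\nu=\sum\deg h_i$. Multiplication $\Aff^r\times\Aff^{r'}\to\Aff^{r+r'}$ has degree $\binom{r+r'}r$. Also $d_{s*}=0$, since $d_s$ maps each component to an affine space of larger dimension. So $E^1$ is the reduced bar complex of $\Gamma[y]$ in weights at most $m/2$.
\end{proof}

Over $\Lambda_0$, the algebra $\Gamma[y]$ is polynomial in the relevant weights. Since $\disc f$ vanishes simply along the discriminant, $A(C_m;\Lambda_0)$ is free on $1$ and $\hat a$ for $2\le m\le2g+1$. Over $\F_p$ we have $\Gamma[y]=\bigotimes_{r\geq0}\F_p[\gamma_{p^r}]/(\gamma_{p^r}^p)$. So the Tor groups form the bigraded vector space $\Ext[a]\otimes W$.

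\medskip\noindent{\bf Convention.} From here to the end of Section \ref{sec.rings}, $k$ is algebraically closed and all coefficients are $\F_p$, unless stated otherwise.

\begin{prop}\label{prop.C}
There is an embedding of $W$ in the $\odot$-algebra $\bigoplus_mA(C_m)$ which respects bidegrees and $\beta$, places $W_\nu$ in size $2\nu$, and has the following properties.
\begin{itemize}
\item[(a)] $\bigoplus_mA(C_m)=\F_p[\tau]\otimes\Gamma\otimes\Ext[a]\otimes W$.
\item[(b)] For $\nu>0$, the space $W_\nu$ pulls back to zero on $C_{1,2\nu-1}$.
\item[(c)] $\hat\alpha\,\hat\alpha'=\widehat{\alpha\odot\alpha'}$ for $\alpha,\alpha'\in W$.
\item[(d)] $\theta_{2p^r}=\tau^{p^r-1}a_r$ for $r\ge1$, and $\theta_j=0$ for all other $j\ge3$.
\end{itemize}
\end{prop}
\begin{proof}
For smooth $Z$, the cycle map identifies $A(Z)/(\tau-1)$ with the \'etale cohomology $H^*(Z)$ \cite{V2}. We first prove the statements there. Ordered configuration spaces of $\Aff^1$ have normal crossing compactifications over $\Z$. Their cohomology, and by Hochschild--Serre that of their free quotients, is therefore independent of $k$, compatibly with pullback and transfer. So we may take $k=\mathbb C$.

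(a) Juxtaposition of configurations makes $\bigoplus H_*(C_m)$ a ring. We use Cohen's computation of the homology of free algebras over the little discs operad \cite[Theorem 3.1 and Appendix]{Coh}. Let $o\in H_0(C_1)$ be the point class, let $y_0$ generate $H_1(C_2)$, and let $y_{r}=\xi y_{r-1}\in H_{2p^r-1}(C_{2p^r})$, where $\xi$ is the top operation. For odd $p$ the ring is free graded commutative on $o$, the $y_r$ $(r\ge0)$ and the $\beta y_r$ $(r\ge1)$. For $p=2$ it is polynomial on $o$ and the $y_r$, and $\beta y_r=y_{r-1}^2$.

The coproduct dual to $\odot$ is multiplicative. Since $H_i(C_j)=0$ for $i\ge j\ge1$, each $y_r$ is primitive for it, and so is $\beta y_r$. The dual algebra is thus $\Gamma\otimes\Ext[a]\otimes W$, with $1_j,a,a_r,\gamma_s(b_r)$ dual up to sign to $o^j,y_0,y_r,(\beta y_r)^s$. For suitable signs the dual Bockstein is the stated one.

(b) Apply Cohen's theorem to the free algebra on two points $o,o'$. It shows that $H_*(C_{1,j})$ is spanned by products of a Browder bracket $[o,[o,\dots[o,o']\dots]]$ with a class not involving $o'$. On putting $o'=o$ these brackets become $o$, $\pm2y_0$ and then zero, because $H_2(C_3)=0$. The algebra $W$ annihilates the ideal $(o,2y_0)$.

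(c) The diagonal coproduct is also multiplicative, and $\hat\alpha$ is invariant under multiplication by $o$. So it suffices to prove that the diagonal of $y_r$ is $y_r\otimes O+O\otimes y_r$, where $O=o^j$ and $j=2p^r$. This is clear for $r=0$. For $r=1$ and $p$ odd, $H^*(C_{2p})$ has the basis $1,\hat a,b_1,a_1$, and the assertion is that $\hat a\,b_1=0$. This follows from (b), since $\hat a$ is a transfer from $C_{1,2p-1}$.

It remains to pass from $y=y_r$ to $\xi y$ when $p\mid j$. The class $\xi y$ is the image of a class in $H_{p-1}(C_p;(\F_py)^{\otimes p})$. By naturality its diagonal is a sum of terms $h\otimes h'$ of the following kind. The class $h$ is a $p$-ary operation on $i$ copies of $y$ and $p-i$ copies of $O$. In $h'$ these two numbers are exchanged, and the degrees of the two operations add up to $p-1$.

If $0<i<p$, then $i!(p-i)!$ is invertible, so an operation of positive degree is a sum of products each involving a bracket of two inputs. The brackets $[O,O]$ and $[O,y]$ vanish because $p\mid j$. The bracket $[y,y]$ vanishes identically for $p=2$, and it lies in $H_{2j-1}(C_{2j})=0$ for odd $p$. If $i=0$ or $i=p$, one of the operations has only the input $O$. The only such operation of positive degree comes from $H_1(C_p)$. It gives a loop on which the discriminant has winding number $j^2\equiv0$, so it vanishes too. Only the two required terms remain.

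(d) The space $C_j$ is homotopy equivalent to an affine variety of dimension $j-1$. So the transfer from ordered configurations is onto in degree $j-1$. By \cite{Arn} and (T), $\theta_j$ therefore generates $H^{j-1}(C_j)$. By (a), for $j\geq3$ this group is $\F_pa_r$ if $j=2p^r$ and is zero otherwise. Rescale $a_r$ and $b_r$ so that $a_r=\theta_{2p^r}$.

We now return to higher Chow groups. By (a), the rank of $A(C_m)$ over $\F_p[\tau]$ equals that of the free module $E^2$ of Lemma \ref{lem.bar}. A nonzero differential would lower the rank. So the spectral sequence degenerates, and $A(C_m)$ is free on generators of codimension at most $m/2$. Hence $A^i(C_m,*)\to H^*(C_m)$ is injective, and it is bijective for $2i\ge m$.

Each $\alpha\in W_\nu$ thus lifts uniquely to $A^\nu(C_{2\nu},*)$, and all our identities lift by injectivity. The classes $\tau^s1_j\odot a^\varepsilon\odot\alpha$ of size $m$ and codimension $i$ are independent. Their number is the dimension of $A^i(C_m,*)$ given by Lemma \ref{lem.bar}, so they form a basis.
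\end{proof}

Let $\omega$ be a transfer from ordered roots, and let $\alpha\in W$. By (b), all overlap terms of $\hat\alpha\,\hat\omega$ vanish, so
\begin{equation}\label{eq.disjoint}
\hat\alpha\,\hat\omega=\widehat{\alpha\odot\omega}.
\end{equation}

\section{Proof of Theorem \ref{thm.three}}

\subsection{Adding punctures}
The motive of $B$ is a sum of Tate motives. Its higher Chow ring is free over $R$ on monomials in the $[s_i,s_j]$, and modulo $R_+$ it is Arnold's ring \cite{Cha}. In particular, the K\"unneth formula holds for $B\times C_m$. Splittings like the next one are known in cohomology; see \cite{Hua}.

\begin{prop}\label{prop.punct}
Let $n\ge2$. Over any field and with any coefficients,
\[
A(X_{n,m})=\bigoplus_{r_1,\dots,r_{n-1}\geq0}z_{r_1}(s_1)\odot\dots\odot z_{r_{n-1}}(s_{n-1})\odot A(B\times C_{m-\sum r_i}),
\]
and each summand is a shifted copy of $A(B\times C_{m-\sum r_i})$.
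\end{prop}
\begin{proof}
Let $U^i_m\subset B\times C_m$ be defined by $f(s_1)\cdots f(s_i)\ne0$. Its complement in $U^{i-1}_m$ is a smooth divisor isomorphic to $U^i_{m-1}$. This gives a long exact sequence
\[
\dots\to A(U^{i-1}_m)\to A(U^i_m)\xrightarrow{\partial}A(U^i_{m-1})\to\cdots.
\]
Residues commute with \'etale transfers, and only the first factor of $z_r(s_i)$ has a pole over the divisor. So $\partial(z_r(s_i)\odot v)=z_{r-1}(s_i)\odot v$ for $v\in A(U^{i-1}_{m-r})$. By induction on $m$, the summands with $r\ge1$ map isomorphically onto $A(U^i_{m-1})$. Hence $A(U^i_m)=\bigoplus_{r\ge0}z_r(s_i)\odot A(U^{i-1}_{m-r})$. Now use induction on $i$.
\end{proof}

\subsection{The ring structure}
Let $n\geq2$. To a form $\Omega$ we attach the integral class $\hat\omega$, where $\omega=z_{r_1}(s_1)\odot\dots\odot z_{r_{n-1}}(s_{n-1})\odot a^\varepsilon$. Let $E\subset A(X_{n,m};\Z)/\dd$ be the span of these classes over $A(B;\Z)/\dd$. We claim that $E$ is a subring.

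Call a monomial in the $[t,t']$, $[s_i,t]$ and $[s_i,s_j]$ \emph{rooted} if its graph connects every $t$ to some $s_i$. Arnold's relations preserve the connected components of the graph. They reduce any monomial to ones in which each vertex is joined to at most one earlier vertex, where the $s_i$ come first. So by (T), a rooted monomial is a combination of paths, one from each $s_i$, with coefficients from $B$.

The span $E'$ of the classes with $\varepsilon=0$ is therefore the span of the extended transfers of all rooted monomials. By (M2) it is a ring. Also by (M2), $\hat a\,\hat\omega-\widehat{a\odot\omega}\in E'$ when $\varepsilon=0$. Thus $E=E'+\hat aE'$, and the claim follows from $\hat a^2=0$.

Now let $n\ge3$ and $m\le2g+1$. By Proposition \ref{prop.punct}, our classes of length at most $m$ are a basis of $A(X_{n,m};\Lambda_0)$ over $A(B;\Lambda_0)$. With these coefficients, pullback to $\M_{0,n+m}$ is split injective. So it maps $E$ isomorphically onto $E_{n,m}$, which is therefore a ring with the stated basis.

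With Proposition \ref{prop.C}(c), we obtain a ring homomorphism $\F_p[\tau]\otimes W\otimes E_{n,m}\to A(X_{n,m})$. By \eqref{eq.disjoint} it kills $W_\nu\otimes\Omega$ when $2\nu+|\Omega|>m$. It sends the remaining basis elements to a basis, by Propositions \ref{prop.C}(a) and \ref{prop.punct}. Theorem \ref{thm.three} follows from \eqref{eq.pres} and the K\"unneth formula for $B\mu_2$. \qed

\subsection{The case of one puncture}
By (T), $z_r\odot z_s$ is $z_{r+s}$ times the signed number of shuffles. So the $z_{2s}$ span a divided power algebra, $e\odot e=0$, and $e\odot z_{2s}=z_{2s+1}$. Put
\[
\gamma_s(b_0)=z_{2s},\qquad a_0=a-1_1\odot e.
\]
Propositions \ref{prop.C} and \ref{prop.punct} then give an isomorphism of $\odot$-algebras
\begin{equation}\label{eq.Y}
\bigoplus_mA(Y_m)=\F_p[\tau]\otimes\Gamma\otimes\Ext[e]\otimes W^+.
\end{equation}
In particular $A(Y_m)$ vanishes in degrees greater than $m$.

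\begin{prop}\label{prop.Y}
Sending $e$ to $\hat e$ and $v\in W^+$ to $\hat v$ gives a ring isomorphism $\Y_m\cong A(Y_m)$.
\end{prop}
\begin{proof}
The overlap terms of $\hat z_r\hat z_s$ vanish for degree reasons. Those of $\hat a\,\hat z_{2s}$ come from attaching a leaf to the $i$-th vertex of the path, in two ways for each $1\le i\le2s$. By (T), each contributes $\sum_{j=i}^{2s}(-1)^{j}\hat z_{2s+1}$. Hence
\[
\hat a\,\hat z_{2s}=\widehat{a\odot z_{2s}}+2s\,\hat z_{2s+1}.
\]
Since $\widehat{1_1\odot z_r}=(m-r)\hat z_r$, this says that $\hat a_0\hat z_{2s}=\widehat{a_0\odot z_{2s}}$. Together with Proposition \ref{prop.C}(c) and \eqref{eq.disjoint}, it shows that $v\mapsto\hat v$ is multiplicative on $W^+$.

Let $Dv$ be the product $\hat e\,v$ taken in the size of $v$. As $f(0)$ is multiplicative in $f$, the operator $D$ is an odd $\odot$-derivation, and $\hat e\,\hat v=\widehat{e\odot v}+\widehat{Dv}$. It kills $W$ by \eqref{eq.disjoint} and $z_{2s}$ by degree. Moreover
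\[
Da_0=\operatorname{tr}\bigl(([0,t_1]+[0,t_2])[t_1,t_2]\bigr)=2b_0.
\]
So $D=2b_0\,\partial/\partial a_0$ on $W^+$, and the relations of $\Y_m$ hold. The ring $\Y_m$ is spanned by the $v\in W^+_\nu$ with $2\nu\le m$ and the $ev$ with $2\nu<m$. By \eqref{eq.Y}, the monomials among these map to a basis.
\end{proof}

\section{The equivariant higher Chow ring of $C_m$}

\subsection{Restriction to the fixed locus}
Let $m=pq$ or $m=pq+1$. The fixed locus of $\mu_p$ in $C_m$ consists of the $h(x^p)$, respectively the $xh(x^p)$, with $h\in Y_q$. The torus acts on it through the $p$-th power. By Lemma \ref{lem.gerbe}, restriction gives a map
\[
\iota\colon A_T(C_m)\to A(Y_q)[l].
\]

\begin{lem}\label{lem.free}
The module $A_T(C_m)$ is free over $\F_p[\tau,l]$, and $A_T(C_m)/l=A(C_m)$. The map $\iota$ is injective. Both $\iota$ and the pushforward from the fixed locus become isomorphisms on inverting $l$.
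\end{lem}
\begin{proof}
On a variety where $\mu_p$ acts freely, $l$ is nilpotent by Lemma \ref{lem.gerbe}. The normal bundle of the fixed locus has Euler class $\prod_{i\le m,\,p\nmid i}(il)$. So the last assertion follows from the localization sequence.

Lowering all indices by one identifies $W_{p\nu}$ with $W^+_\nu$ as a vector space. It matches the conditions $2p\nu\le m$ and $2p\nu+2\le m$ with $2\nu\le q$ and $2\nu<q$. So $A(C_m)$ and $\Y_q$ have the same rank over $\F_p[\tau]$.

The torsor $C_m\to[C_m/T]$ gives an exact couple with first page $A(C_m)$. Its last page has the rank of the finitely generated $\F_p[\tau,l]$-module $A_T(C_m)$, which is the rank of $\Y_q$. The first page is free of this same rank, so all differentials vanish. Hence $l$ is injective with cokernel $A(C_m)$, and the other assertions follow.
\end{proof}

In particular, each $\alpha\in W_\nu$ lifts to $A_T(C_{2\nu})$. So $\hat\alpha$ has an equivariant lift in every size, and $\Delta\hat\alpha=0$. Applying the derivation $\Delta$ to the path which defines $z_r$ gives
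\begin{equation}\label{eq.Dz}
\Delta z_r=\sum_{j=1}^r(-1)^{r-j}z_{r-j}\odot\theta_j,\qquad \theta_1=1_1,\quad \theta_2=a.
\end{equation}
By Proposition \ref{prop.C}(d), the operator $\Delta$ on $A(Y_m)$ is therefore given by \eqref{eq.Delta}. Formula \eqref{eq.Dz} also allows us to exchange $\widehat{z_{r-2}\odot a}$ for $\Delta\hat z_r$ in a basis. With $\alpha$ running through bases of the $W_\nu$, we find that $A(Y_m)$ has the $\F_p[\tau]$-basis
\begin{equation}\label{eq.basis}
\hat\alpha\,\hat z_r\quad(0\le r\le m-2\nu),\qquad \hat\alpha\,\Delta\hat z_r\quad(2\le r\le m-2\nu).
\end{equation}

\subsection{Multiplicative lifts}

\begin{prop}\label{prop.equiv}
Let $p$ be odd. The lifts of $W$ can be chosen compatibly with $\odot$ and $\beta$, in such a way that for all $m\ge2$ with $p\mid m(m-1)$ the classes $\hat\alpha$ and $u=u_{m(m-1)}$ give
\[
A_T(C_m)=\frac{\F_p[\tau,l]\otimes\Ext[u]\otimes W}{\bigl(W_\nu\ (2\nu>m),\quad u\alpha+(-1)^m2l\,b_1\,\partial\alpha/\partial a_1\ \ (\alpha\in W_{\lfloor m/2\rfloor})\bigr)}.
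\]
\end{prop}
\begin{proof}
We will find lifts whose restrictions to the fixed locus lie in $W^+[\tau,l]$.

\emph{Step 1: the map $\iota$.} Since $p$ is odd, $\iota$ is a ring homomorphism. It also respects $\odot$ when one factor has size divisible by $p$. Indeed, over the fixed locus the cover defining $\odot$ splits into the corresponding cover of $Y_q$ and a part on which $\mu_p$ acts freely. Transfers from the second part are $l$-power torsion, hence zero.

Up to a constant, the discriminants of $h(x^p)$ and $xh(x^p)$ are $h(0)^{p\mp1}(\disc h)^p$. So
\begin{equation}\label{eq.u}
\iota u=-\hat e\quad(m=pq),\qquad \iota u=\hat e\quad(m=pq+1).
\end{equation}
We may thus regard $L=\bigoplus_qA_T(C_{pq})$ as a $\odot$-subalgebra of $\Gamma\otimes\Ext[e]\otimes W^+[\tau,l]$ which contains $\Gamma$ and $e$.

\emph{Step 2: two operators preserving $L$.} Let $U\subset C_{pq}\times\Aff^1$ consist of the $(f,s)$ with $f$ coprime to $sx^p-1$. Let $\phi\colon U\setminus\{s=0\}\to C_{pq+p}$ be the $\mu_p$-equivariant map $(f,s)\mapsto(x^p-1/s)f$. Using the residue along $s=0$, put
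\[
Pv=\partial(\{s\}\phi^*v),\qquad Qv=-\partial(\phi^*v).
\]
These operators act on the $\mu_p$-equivariant groups, and they are linear up to sign over $A(B\mu_p)$. By Lemma \ref{lem.gerbe} they act on the quotient by $u_p$, which is $L$.

The fixed locus of $U$ is transverse to $s=0$. So $P$ and $Q$ are the restrictions to $L$ of the operators on $\bigoplus A(Y_q)[l]$ defined in the same way by adding a single root $t=1/s$. By (M1) these are $\odot$-derivations, even and odd respectively. They kill $W$ by Proposition \ref{prop.C}(b). Near $s=0$, a class $[t,t']$ differs from $\{t\}$ by a class which is regular and vanishes on $s=0$. So in $z_r$ only the terms with $t$ at the end of the path contribute. We get
\[
P1_j=1_{j-1},\quad Pa=Pz_r=0,\qquad Q1_j=0,\quad Qa=2\cdot1_1,\quad Qz_r=(-1)^{r-1}z_{r-1}.
\]
Use the coordinates \eqref{eq.Y}, with $\partial_\Gamma1_j=1_{j-1}$ and $\partial_{b_0}\gamma_s(b_0)=\gamma_{s-1}(b_0)$. Then
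\[
P=\partial_\Gamma-e\,\partial_{a_0},\qquad Q=\partial_e+1_1\partial_{a_0}-e\,\partial_{b_0},\qquad [P,Q]=2\partial_{a_0},\qquad Q^2=-\partial_{b_0},
\]
where multiplication means $\odot$. It follows that
\[
\partial_\Gamma=P+\tfrac12e[P,Q]\qquad\text{and}\qquad\partial_e=Q-\tfrac12\,1_1[P,Q]-eQ^2
\]
preserve $L$.

\emph{Step 3: a projection.} The operator $\Pi=(1-e\,\partial_e)\sum_j(-1)^j1_j\partial_\Gamma^j$ is a projection onto $W^+[\tau,l]$. It preserves bidegrees, sizes and $L$. So the subalgebra $V=L\cap W^+[\tau,l]$ is a direct summand of $L$. It is free over $\F_p[\tau,l]$, and in size $2p\nu$ it has rank $\dim W^+_\nu=\dim W_{p\nu}$. We claim that
\begin{equation}\label{eq.V}
V/lV=W[\tau]\subset L/lL=\bigoplus_qA(C_{pq}).
\end{equation}

Let $\alpha\in W_\nu$ with $\nu>0$. The nonequivariant classes $P\alpha$ and $Q\alpha$ have odd size $r=2\nu-p$. By Proposition \ref{prop.C}(b), they vanish on $C_{1,r-1}\cong\Aff^1\times Y_{r-1}$. But pullback to this space is injective for odd $r$. Indeed, by (M1) it sends
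\[
\alpha'\odot1_j\mapsto\alpha'\odot1_{j-1},\qquad \alpha'\odot a\odot1_j\mapsto\alpha'\odot(a\odot1_{j-1}+2e\odot1_j),
\]
and these classes are independent because $j\ge1$. So $P\alpha=Q\alpha=0$.

If $\tilde\alpha\in L$ lifts $\alpha$, then $\partial_\Gamma\tilde\alpha$ and $\partial_e\tilde\alpha$ therefore lie in $lL$, and $\Pi\tilde\alpha\in V$ also lifts $\alpha$. Thus $V/lV$ contains $W[\tau]$. The latter is a direct summand of $L/lL$ of the same rank in each size, which proves \eqref{eq.V}.

\emph{Step 4: choice of lifts.} The algebra $W$ is generated by the $a_r$ and the $\gamma_{p^s}(b_r)$, subject only to graded commutativity and $\gamma_{p^s}(b_r)^p=0$. Every even element of positive weight in $W^+[\tau,l]$ has zero $p$-th power. So any homogeneous lifts of the generators to $V$ define a homomorphism $W\to V$.

By Lemma \ref{lem.gerbe} and \eqref{eq.Delta}, $V$ is stable under $\beta$. It is acyclic in positive size, because $V/lV$ is. Lift $b_r$ arbitrarily, and lift $a_r$ to $\beta b_r$. Suppose that the $\gamma_{p^i}(b_r)$ with $i<s$ have been lifted compatibly with $\beta$. Then $a_r\odot\gamma_{p^s-1}(b_r)$ is a cycle in $V$. For any lift $\tilde\gamma\in V$ of $\gamma_{p^s}(b_r)$, it differs from $\beta\tilde\gamma$ by $l$ times a cycle, hence by $l\beta v$ for some $v\in V$. Correct $\tilde\gamma$ by $lv$. This gives lifts compatible with $\beta$.

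\emph{Step 5: the relations.} Since $\iota$ is injective, Proposition \ref{prop.Y} gives $\hat\alpha\,\hat\alpha'=\widehat{\alpha\odot\alpha'}$ in $A_T(C_m)$. By \eqref{eq.u}, multiplication by $u$ in each size preserves $V$, and it acts there as the derivation $-D=-2b_0\,\partial/\partial a_0$.

This derivation kills $W^+_\nu$ when $p\mid\nu$. Indeed, a monomial $a_0\gamma_s(b_0)\alpha$ of such a weight has $p\mid s+1$. So it kills the lifts of all generators of $W$ other than $a_1$ and $b_1$. The class $ub_1\in V$ is a multiple of $\tau a_1$ by its bidegree, and it vanishes modulo $l$ by \eqref{eq.disjoint}. Hence $ub_1=0$ in size $2p$. Applying $\beta$, with $\beta u=2(2p-1)l$, gives $ua_1=-2lb_1$.

Therefore $u\alpha=-2l\,b_1\,\partial\alpha/\partial a_1$ for $\alpha\in W_\nu$ and $m=2\nu$. For $m=2\nu+1$ the sign is reversed by \eqref{eq.u}. So the stated relations hold. The quotient ring is spanned over $\F_p[\tau,l]$ by the monomials $\alpha$ with $2\nu\le m$ and $u\alpha$ with $2\nu+2\le m$. These map to a basis by Lemma \ref{lem.free}.
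\end{proof}

\section{Computing the rings for $n=1,2$}\label{sec.rings}

For odd $p$ we use the lifts of Proposition \ref{prop.equiv}. For $p=2$ we use arbitrary lifts. Their pullbacks to $(C_m)_{(2)}$ correspond to the classes $\hat\alpha\in A(C_m)$ under Lemma \ref{lem.gerbe}, whatever the choice.

\subsection{$1$-Weierstrass-pointed case}
Here $m=2g+1$. If $p$ is odd and divides $d$, then Theorem \ref{thm.one} is Proposition \ref{prop.equiv} with $l=2\psi$.

If $p\nmid d$, then $l=0$, so the ring is $\ker\Delta\subset A(C_m)$. In this case $W_g=0$, $\Delta\hat\alpha=0$ and $\Delta\hat a=m(m-1)\ne0$. So the kernel is $W[\tau]/(W_\nu\ (\nu>g))$, as required.

If $p=2$, then $\Delta=0$ on $A(C_m)$ by Lemma \ref{lem.free}. By Lemma \ref{lem.gerbe} the ring is $A(C_m)[\psi]$, with $u_d=\hat a$. Since $4\psi=0$, the presentation follows from Proposition \ref{prop.C} and \eqref{eq.disjoint}. This proves Theorem \ref{thm.one}. \qed

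\subsection{$2$-Weierstrass-pointed case}
Here $m=2g$, and $A(Y_m)=\Y$ by Proposition \ref{prop.Y}. If $p\nmid 2g$, then $l=0$ and the ring is $\ker\Delta$. The case $p=2$ is Lemma \ref{lem.gerbe}.

Let $p$ be odd and divide $g$. Then $\hat a=\hat a_0-\hat e=\Delta\hat z_2-\hat z_1$, and $m-2\nu\neq1$. So in \eqref{eq.basis} we may replace $\hat\alpha\,\hat z_1$ by $\hat\alpha\,\hat a$. Lemma \ref{lem.torsor} now gives
\[
A_T(Y_m)=A_T(C_m)\oplus\delta\Y,
\]
and pullback to $Y_m$ maps the ideal $\delta\Y$ isomorphically onto $\Delta\Y$. The first summand is given by Proposition \ref{prop.equiv}. This proves Theorem \ref{thm.two}. \qed

\section{Proof of Theorems \ref{thm.groups} and \ref{thm.integral}}

\subsection{Descent to an arbitrary field}
We no longer assume that $k$ is algebraically closed. Call $Z$ \emph{split} if $A(Z;\F_p)$ has a $K$-basis which maps to an $\F_p$-basis of $A(Z_{\bar k};\F_p)/\tau$. By the graded Nakayama lemma, any homogeneous family with this last property is then a $K$-basis. If $Z$ is split, then so is $Z\times B\mu_p$. If the $C_r$ with $r\le q$ are split, then so is $X_{n,q}$, by Proposition \ref{prop.punct}.

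\begin{prop}\label{prop.descent}
Every $C_r$ is split. If $p\mid r$, then the map $A_T(C_r;\F_p)\to A_T(C_{r,\bar k};\F_p)/\tau$ is surjective.
\end{prop}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Suppose first that $r=pq>0$. The proof of Lemma \ref{lem.bar} gives an equivariant spectral sequence of $K[l]$-modules with $E^2=H(\mathcal B)\otimes K$. Here $\mathcal B$ is the complex formed by the groups $A_T^*(B_s)/p$. It is a finite complex of free $\F_p[l]$-modules, unchanged by extension of $k$.

By Lemma \ref{lem.free}, the abutment over $\bar k$ has rank $\dim H(\mathcal B/l)$. So $H(\mathcal B)$ has at least this rank, and it must be free of exactly this rank. The spectral sequence therefore degenerates over $\bar k$. Its edge map identifies $A_T(C_{r,\bar k};\F_p)/\tau$ with the bottom row $H(\mathcal B)$. The image of $A_T(C_r;\F_p)$ in this row consists of the permanent cycles over $k$.

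By induction $Y_q\times B\mu_p$ is split. The map $\delta$ from its higher Chow ring to $A((Y_q)_{(p)};\F_p)$ is onto. So over $\bar k$, every equivariant class on the fixed locus is defined over $k$ modulo $\tau$. Push forward and apply Lemma \ref{lem.free}. We find that every element of $H(\mathcal B)$ becomes a permanent cycle over $k$ after multiplication by a power of $l$. The first nonzero differential would be a $K[l]$-linear endomorphism of $H(\mathcal B)\otimes K$, which has no $l$-torsion. So there is no such differential, and surjectivity follows.

For general $r$, we now know that $W_\nu$ is defined over $k$ modulo $\tau$ whenever $2\nu\le r$. The same then holds for the basis of Proposition \ref{prop.C}(a). So the bottom row in Lemma \ref{lem.bar} consists of permanent cycles. That spectral sequence degenerates, and $C_r$ is split.
\end{proof}

For $\nu>0$ choose a bigraded complement $W'_\nu$ to $\beta W_\nu$ in $W_\nu$, so that $\beta\colon W'_\nu\to\beta W_\nu$ is bijective. Lift $W'_\nu$ to $A_T(C_{2\nu};\F_p)$ so as to agree modulo $\tau$ with the lifts over $\bar k$ used in Section \ref{sec.rings}. Lift $\beta W_\nu$ by applying $\beta$. This defines classes $\hat\alpha\in A(\H^w_{g,n};\F_p)$ over $k$, compatibly with $\beta$. If $k=\bar k$, we keep the earlier classes.

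\subsection{The additive structure}
Define $F_{n,m}(\Lambda)\to A(\H^w_{g,n};\Lambda)$ as follows. On $A(B\mu_d;\Lambda)$ it is pullback. For $n=2$ it sends $c\,\omega_i$ to $\delta(c\,\hat z_{i+1})$, where $\delta$ belongs to the torsor $Y_m\times B\mu_2\to\H^w_{g,2}$. For $n\ge3$ it is multiplication by the integral classes attached to a monomial basis of $E_{n,m}$. These maps are induced by morphisms between the complexes which compute integral motivic cohomology.

When $p\mid\nu$, the standard basis of $F_{n,m-2\nu}(\F_p)$ is naturally a subset of that of $F_{n,m}(\F_p)$. We identify the first module with the resulting $K[\psi]$-submodule of the second. This submodule is stable under $\beta$.

\begin{prop}\label{prop.modp}
We have $A(\H^w_{g,n};\Lambda_0)=F_{n,m}(\Lambda_0)$. Moreover, $\alpha\otimes c\mapsto\hat\alpha\,c$ is an isomorphism
\[
\bigoplus_{2\nu\le m}W_\nu\otimes F_{n,m-2\nu}(\F_p)\cong A(\H^w_{g,n};\F_p).
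\]
\end{prop}
\begin{proof}
By Proposition \ref{prop.descent}, the bases found over $\bar k$ for $C_m$, $Y_m$ and $X_{n,m}$ give bases over $k$. With $\Lambda_0$-coefficients the same lists, with $\alpha=1$, are bases. For \eqref{eq.basis} this follows from \eqref{eq.Dz}, because $\theta_j$ vanishes modulo $R_+$ for $j\ge3$ by its codimension. This settles the case $n\ge3$.

Let $n\le2$, and let $Z$ be $C_m$ or $Y_m$. When $2$ is invertible, apply Lemma \ref{lem.torsor} to $Z\to Z_{(1)}$ with the following choices.
\[
\begin{array}{l|l|l}
 & e_i & f_j\\ \hline
n=1,\ p\mid d & \hat\alpha,\quad\hat\alpha u_d\ \ (2\nu\le m-2) & \text{none}\\
n=1,\ d\text{ invertible} & \text{none} & \hat\alpha\,\hat a\\
n=2,\ p\mid d & \hat\alpha,\quad\hat\alpha u_d\ \ (2\nu<m) & \hat\alpha\,\hat z_r\ \ (2\le r\le m-2\nu)\\
n=2,\ d\text{ invertible} & \text{none} & \hat\alpha\,\hat z_r\ \ (1\le r\le m-2\nu)
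\end{array}
\]
In the second and fourth rows $W_g=0$, and $\delta\hat a=m(m-1)$, respectively $\delta\hat z_1=m$, is a unit. The resulting bases are the asserted ones.

For $p=2$, apply the lemma to $Z\to Z_{(2)}$ with no $f_j$. Over $\bar k$, the class $u_d$ restricts to $\hat a$ if $n=1$ and to $\hat z_1$ if $n=2$. The classes $\delta\hat z_r$ and $\delta(u_2\hat z_r)$ restrict to $\Delta\hat z_r$ and $\hat z_r$. So the asserted $K[\psi]$-basis restricts to a basis of $A(Z;\F_2)$, as the lemma requires.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.groups}]
Let $y$ run through the products $\hat\alpha\,c$, where $\alpha$ is in a basis of $W'_\nu$ with $\nu>0$, and $c$ is in a $K$-basis of $F_{n,m-2\nu}(\F_p)$. We have $\beta y=\widehat{\beta\alpha}\,c\pm\hat\alpha\,\beta c$. So Proposition \ref{prop.modp} gives
\begin{equation}\label{eq.moore}
A(\H^w_{g,n};\F_p)=F_{n,m}(\F_p)\oplus\bigoplus_y\,(Ky\oplus K\beta y).
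\end{equation}
Each $y$ is a morphism from the motive of $\H^w_{g,n}$ to a shifted Tate twist of $\Z/p$. On integral motivic cohomology it induces the map $\kappa\mapsto\tilde\beta(\kappa y)$ from $K$. With $\F_p$-coefficients it induces the inclusion of $Ky\oplus K\beta y$. With coefficients in which $p$ is invertible, it contributes nothing.

Add these maps, for all $p$ and $y$, to the map from $F_{n,m}$. In each codimension this is a morphism in the derived category of abelian groups, involving finitely many summands. By \eqref{eq.moore}, its cone vanishes modulo every prime $p\le2g+1$. By Proposition \ref{prop.modp}, it also vanishes when these primes are inverted. So the cone is zero. The isomorphism of the theorem is given by
\[
\beta\alpha\otimes c\mapsto\tilde\beta(\hat\alpha\,c)\qquad(\alpha\in W'_\nu),
\]
and it is $R[\psi]$-linear in the graded sense.
\end{proof}

\subsection{The integral product}

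\begin{proof}[Proof of Theorem \ref{thm.integral}]
Let $k$ be algebraically closed. The summand $A(B\mu_d)$ is the image of a pullback, so it is a subring. The motive of $B\mu_2$ is the sum of $\Z$ and shifted twists of $\Z/2$. So by Theorem \ref{thm.groups}, the group $(N+\dd)/\dd$ is a direct sum of copies of $\Z$ and of groups of prime order. For $n\ge3$ the same is true of $A(\H^w_{g,n})/\dd$. In such a group no nonzero element is divisible by every $p$. This gives the injectivity statements, since $N\cap\dd=0$ for $n=1$.

Let $n=1$. By Theorem \ref{thm.one}, the sum $J_p=\bigoplus_y(Ky\oplus K\beta y)$ is the ideal generated by the $W_\nu$ with $\nu>0$. As $\tilde\beta$ is linear over integral classes, $N=\bigoplus_p\tilde\beta J_p$ is an ideal.

Let $n=2$. The orbit $S_m=\{x^m+c\}\cong\G_m$ in $Y_m$ defines a section $\sigma$ of $\H^w_{g,2}\to B\mu_{4g}$. It suffices to show that $\sigma^*N\subset\dd$, for then $N+\dd=(\sigma^*)^{-1}\dd$. Every class of codimension at least two on $S_m$ lies in $\dd$. Hence $\sigma^*\delta(c\,\hat z_{i+1})\in\dd$ for $i\ge1$.

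It remains to see that $\sigma^*\hat\alpha=0$ for $\alpha\in W_\nu$ with $\nu>0$. If $p\nmid 2g$, this holds by degree. Otherwise, by Lemma \ref{lem.gerbe} and our choice of lifts, it is enough to show that $\hat v$ vanishes on each $S_q\subset Y_q$ for $v\in W^+$ of positive weight. Classes of degree at least two vanish on $\G_m$. The only other monomial is $a_0$, and $\hat a_0$ is the class of the invariant unit $\disc f/f(0)^{q-1}$, which is constant on $S_q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arn} V.~I. Arnold. The cohomology ring of the colored braid group. {\em Math. Notes}, 5:138--140, 1969.

\bibitem{Bis} E. Bishop. The integral Chow ring of $\M_{1,n}$ for $n=3,\dots,10$. arXiv:2311.11408.

\bibitem{Blo} S. Bloch. The moving lemma for higher Chow groups. {\em J. Algebraic Geom.}, 3:537--568, 1994.

\bibitem{CL} A. Cela and A. Landi. The integral Chow rings of the moduli stacks of hyperelliptic Prym pairs I, II, III. arXiv:2501.16320, 2507.11478, 2509.15186.

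\bibitem{Cha} A. Chatzistamatiou. Motivic cohomology of the complement of hyperplane arrangements. {\em Duke Math. J.}, 138:375--389, 2007.

\bibitem{Coh} F.~R. Cohen. The homology of $\mathcal C_{n+1}$-spaces, $n\ge0$. In {\em The homology of iterated loop spaces}, Lecture Notes in Math. 533, pages 207--351. Springer, 1976.

\bibitem{EF} D. Edidin and D. Fulghesu. The integral Chow ring of the stack of hyperelliptic curves of even genus. {\em Math. Res. Lett.}, 16:27--40, 2009.

\bibitem{EG} D. Edidin and W. Graham. Equivariant intersection theory. {\em Invent. Math.}, 131:595--634, 1998.

\bibitem{EH} D. Edidin and Z. Hu. The integral Chow rings of the stacks of hyperelliptic Weierstrass points. arXiv:2208.00556.

\bibitem{Fuk} D.~B. Fuks. Cohomologies of the braid group mod 2. {\em Funct. Anal. Appl.}, 4:143--151, 1970.

\bibitem{GSS} C. Giusti, P. Salvatore and D. Sinha. The mod-2 cohomology rings of symmetric groups. {\em J. Topol.}, 5:169--198, 2012.

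\bibitem{Hor} G. Horel. Motivic homological stability for configuration spaces of the line. arXiv:1511.09031.

\bibitem{Hua} Y. Huang. Cohomology of configuration spaces on punctured varieties. arXiv:2011.07153.

\bibitem{Lan} A. Landi. The integral Chow ring of the stack of pointed hyperelliptic curves. arXiv:2404.15873.

\bibitem{Lar} E. Larson. The integral Chow ring of $\overline M_2$. {\em Algebraic Geometry}, 8:286--318, 2021.

\bibitem{New} W. Newman. The first higher Chow groups of $\M_{1,n}$ for $n\le4$. arXiv:2508.20264.

\bibitem{Ros} T. Rossi. Homology operations for gravity algebras. arXiv:2404.10639.

\bibitem{Vai} F.~V. Vainshtein. Cohomologies of braid groups. {\em Funct. Anal. Appl.}, 12:135--137, 1978.

\bibitem{V1} V. Voevodsky. Reduced power operations in motivic cohomology. {\em Publ. Math. IH\'ES}, 98:1--57, 2003.

\bibitem{V2} V. Voevodsky. On motivic cohomology with $\Z/l$-coefficients. {\em Ann. of Math.}, 174:401--438, 2011.

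\end{thebibliography}
\end{document}
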